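# A short proof that moduli of exact differentials in characteristic $p$ are smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hippold proved that in characteristic $p$ the moduli stack of curves with an exact differential of prescribed zero and pole orders is smooth, and he computed its dimension. We give a short proof of the full theorem. Exact forms with the prescribed orders are the nonzero sections of a vector bundle $B$ on the Frobenius twist of the curve. The locus where such a form exists is therefore cut out of $\mathcal M_{g,n}$ by $h^1(B)$ equations. Their differentials are independent because $B$ is a quotient of the sheaf of vector fields vanishing at the markings.

## 1. The theorem

Fix a prime $p$, integers $g,n\ge 0$ with $2g-2+n>0$, and $\mathbf m=(m_1,\dots,m_n)\in\mathbb Z^n$ with $\sum m_i=2g-2$. These conditions force $n\ge1$. All stacks are over $\mathbb F_p$. For $(C,q_1,\dots,q_n)\in\mathcal M_{g,n}(S)$, put
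$$D=\sum m_iq_i,\qquad Z=\sum q_i,\qquad \Omega=\Omega_{C/S},\qquad T=\Omega^\vee .$$

We use the definitions of [H]. A form is *exact* if, Zariski locally on $C$, it is the differential of a meromorphic function, that is, of a fraction $a/b$ with $b$ a non-zero-divisor.

- The stack $\Gamma\mathcal E=\Gamma\mathcal M_{g,n}^{ex,\mathbf m}$ parametrizes smooth pointed curves together with an exact, fibrewise nonzero section of $\Omega(-D)$.
- The substack $\mathcal E=\mathcal M_{g,n}^{ex,\mathbf m}\subset\mathcal M_{g,n}$ parametrizes the pointed curves that admit such a section. So that $\mathcal E$ is a stack, existence is understood étale locally on $S$. This agrees with [H, Corollary 3.6].

**Theorem** (Hippold). *The stack $\mathcal E$ is a closed substack of $\mathcal M_{g,n}$, and $\Gamma\mathcal E\to\mathcal E$ is a $\mathbb G_m$-torsor. Both are Deligne–Mumford stacks, smooth over $\mathbb F_p$. If nonempty, they have pure dimensions*
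$$\dim\mathcal E=g-2+n+\sum_{i=1}^n\Big\lfloor\frac{m_i}{p}\Big\rfloor,\qquad \dim\Gamma\mathcal E=g-1+n+\sum_{i=1}^n\Big\lfloor\frac{m_i}{p}\Big\rfloor .$$

### Previous work

To my knowledge, the only earlier proof is Hippold's [H, Theorems 3.5 and 4.7, Corollaries 3.6 and 4.8]. It has four stages.

1. Construct a twisted relative Cartier operator, and prove that it is surjective on global sections in large degree.
2. Add an auxiliary marking with a pole of high order, to obtain a vector bundle of exact forms on $\mathcal M_{g,n}$.
3. Cut $\Gamma\mathcal E$ out of the total space of this bundle by conditions on Laurent coefficients, treating zeros, poles and the auxiliary marking separately.
4. Introduce local deformation functors, compute their tangent spaces, and prove a local-global principle for them.

In characteristic zero, smoothness of strata of differentials is known; see [P] and [BCGGM, Theorem 2.1]. The latter paper, following Möller and Mondello, computes tangent spaces using the Lie derivative $T(-Z)\to\Omega(-D)$. For odd $p$, Wakabayashi [W] proved smoothness and a dimension formula for the related stacks of pre-Tango structures, using dormant Miura opers.

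### What is new

The contribution of this note is the proof. Like Hippold, we compare a number of equations with a tangent space, but we need none of the constructions in stages 1–4. Instead we build all the orders $m_i$ into one sheaf,
$$B=d\big(\mathcal O_C(-D-Z)\big).$$
A single diagonal matrix describes $B$ over any base, and this replaces the Cartier operator. Cohomology and base change for $B$ gives representability and the equations at the same time. The surjectivity needed for smoothness, which in [H] is the local-global principle, now follows from the definition of $B$ as an image.

The argument is the same for all $p$, including $p=2$, and for zeros and poles. It uses no result from [H], [BCGGM], [P] or [W]. It also identifies the normal space of $\mathcal E$ in $\mathcal M_{g,n}$ with $H^1(B)$.

Several ingredients have earlier sources. The sheaf $B$ is a twisted form of Raynaud's bundle of locally exact differentials [R, §4]. Over a field, such a sheaf appears in the proof of [H, Theorem 2.4], where it is used for a vanishing statement in large degree. The use of the Lie derivative comes from [BCGGM]. Dividing a primitive by the given form to produce a vector field is also the idea behind the cocycle in [H, Theorem 4.6].

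## 2. Standard facts

Besides Riemann–Roch and the Jacobian criterion, we use three textbook facts.

**(F1) Frobenius** [I, §3]. Let $(C',q_1',\dots,q_n')$ be the pullback of $(C,q_1,\dots,q_n)$ along the absolute Frobenius of $S$. The relative Frobenius $C\to C'$ is a finite homeomorphism and commutes with base change. It identifies $\mathcal O_{C'}$ with the $\mathcal O_S$-subalgebra of $\mathcal O_C$ generated by the $p$-th powers. If $t$ is an étale coordinate on an open subset of $C$, then $1,t,\dots,t^{p-1}$ is a basis of $\mathcal O_C$ over $\mathcal O_{C'}$ there. If $t$ is an equation for $q_i$, then $t^p$ is an equation for $q_i'$.

We regard $\mathcal O_C$-modules as $\mathcal O_{C'}$-modules, which does not change their cohomology. The differential $d$ is $\mathcal O_{C'}$-linear.

**(F2) Cohomology and base change** [M, §5]. Let $Y$ be proper over a noetherian ring $R$, and let $\mathcal F$ be a coherent sheaf on $Y$ that is flat over $R$. There is a finite complex $K^0\to K^1\to\cdots$ of finitely generated projective $R$-modules such that
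$$H^i(Y_A,\mathcal F_A)\cong H^i(K^\bullet\otimes_RA),$$
functorially in the $R$-algebra $A$.

After shrinking $\operatorname{Spec}R$ around a given point $s$, we may take $K^i$ to be free of rank $h^i(\mathcal F_s)$. Indeed, first make the $K^i$ free. Whenever an entry of a differential is nonzero at $s$, invert it, and split off and discard a summand $R\xrightarrow{1}R$. When this process stops, all differentials vanish at $s$, so the ranks are as claimed.

**(F3) Pointed curves** [K, Theorem 2.7], [S, §§1.2 and 3.4]. The stack $\mathcal M_{g,n}$ is a smooth Deligne–Mumford stack of finite type. Its tangent space at a pointed curve over an algebraically closed field $k$ is $H^1(C,T(-Z))$.

Explicitly, let $U\subset C$ be the complement of one unmarked point, let $V=C\setminus Z$, and let $W=U\cap V$. These open sets are affine, so every class is represented by a vector field $v\in T(W)$. The corresponding deformation $C_v$ over $k[\epsilon]$, where $\epsilon^2=0$, is obtained by gluing $U[\epsilon]$, with its constant markings, to $V[\epsilon]$. The gluing is the $k[\epsilon]$-automorphism of $\mathcal O(W)[\epsilon]$ given by $h\mapsto h+\epsilon\,v(h)$.

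## 3. Proof of the theorem

### Step 1. The bundle of exact forms

**Lemma.** *For any $(C,q_1,\dots,q_n)\in\mathcal M_{g,n}(S)$, the differential restricts to a map*
$$d\colon\mathcal O_C(-D-Z)\longrightarrow\Omega(-D).$$
*Let $B$ be its image and $L$ its kernel. Then:*

(a) *$B$ is a vector bundle on $C'$, and its formation commutes with arbitrary base change on $S$.*

(b) *$L=\mathcal O_{C'}\big(-\sum_i(\lfloor m_i/p\rfloor+1)\,q_i'\big)$.*

(c) *A local section of $\Omega(-D)$ is exact if and only if it lies in $B$.*

*Proof.* We work locally on $C$. Near a point of $q_i$, choose an étale coordinate $t$ that is an equation for $q_i$, and put $m=m_i$. Near an unmarked point, choose an invertible étale coordinate $t$ (replace $t$ by $t+1$ if necessary), and put $m=0$. By (F1), the sheaves $\mathcal O_C(-D-Z)$ and $\Omega(-D)$ have the respective $\mathcal O_{C'}$-bases
$$t^j\quad\text{and}\quad t^{j-1}dt,\qquad m+1\le j\le m+p .$$
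So $d$ maps the first sheaf to the second, with matrix
$$\operatorname{diag}(m+1,\ m+2,\ \dots,\ m+p).$$
Exactly one of these $p$ consecutive integers is divisible by $p$, namely $p(\lfloor m/p\rfloor+1)$. The others are units. This description is preserved by base change, which proves (a). The kernel is generated by $(t^p)^{\lfloor m/p\rfloor+1}$, which proves (b). We also see that $\Omega(-D)/B$ is a line bundle on $C'$.

For (c), sections of $B$ are exact by definition. Conversely, let $\eta=d(a/b)$ be a section of $\Omega(-D)$. Put $N=|m|+1$ and $c=(t^Nb)^p$. Then $c$ is a non-zero-divisor in $\mathcal O_{C'}$, and
$$c\,\eta=d\big(t^{pN}ab^{p-1}\big)$$
lies in $B$, because $pN\ge m+1$. Since $\Omega(-D)/B$ is a line bundle, $\eta$ lies in $B$. ∎

Thus $\Gamma\mathcal E$ parametrizes pointed curves with a fibrewise nonzero section of $B$.

### Step 2. The equations

Let $X=\operatorname{Spec}R\to\mathcal M_{g,n}$ be an étale chart, let $k=\overline{\mathbb F}_p$, and let $s\in X(k)$. Apply (F2) to $B$, and shrink $X$ around $s$ so that $K^i$ is free of rank $h^i(B_s)$.

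The line bundle $\Omega(-D)$ has degree $0$ on the fibres, so $h^0(B_s)\le1$. If $h^0(B_s)=0$, then $K^0=0$ and both stacks are empty over $X$.

Otherwise $K^0\to K^1$ is a map $(f_1,\dots,f_r)\colon R\to R^r$ with $r=h^1(B_s)$. Hence, functorially in the $R$-algebra $A$,
$$H^0(B_A)=\{a\in A:\ f_1a=\dots=f_ra=0\}.$$
Passing to the residue fields of $A$ shows that the section corresponding to $a$ is fibrewise nonzero exactly when $a$ is a unit. A unit satisfies these equations exactly when all the $f_j$ vanish in $A$. Therefore
$$\mathcal E|_X=\operatorname{Spec}R/(f_1,\dots,f_r),\qquad \Gamma\mathcal E|_X\cong\mathcal E|_X\times\mathbb G_m, \tag{1}$$
and the second identification is compatible with scaling the form.

Such charts cover $\mathcal M_{g,n}$. So $\mathcal E$ is a closed substack and $\Gamma\mathcal E$ is a $\mathbb G_m$-torsor over it. In particular, both are Deligne–Mumford stacks of finite type.

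### Step 3. The tangent space

Suppose that $s$ lies in $\mathcal E$. From now on $C$, $B$ and $L$ denote the fibres at $s$. We have $H^0(B)=k\omega$, where $\omega$ is an exact form with divisor $D$.

Contraction with $\omega$ is an isomorphism $T(-Z)\cong\mathcal O_C(-D-Z)$. Composing it with $d$ gives, by the definitions of $L$ and $B$, an exact sequence
$$0\to L\to T(-Z)\xrightarrow{\ \lambda\ }B\to0,\qquad \lambda(v)=d\langle v,\omega\rangle .$$
Since $\deg T(-Z)=2-2g-n<0$, we have $H^0(T(-Z))=0$, and hence $H^0(L)=0$. Since $H^2$ vanishes on a curve, the long exact sequence is
$$0\to k\omega\to H^1(L)\to H^1(T(-Z))\xrightarrow{H^1(\lambda)}H^1(B)\to0. \tag{2}$$

**Claim.** *The tangent space $T_s\mathcal E\subset H^1(T(-Z))$ is the kernel of $H^1(\lambda)$.*

*Proof.* Take $v\in T(W)$ as in (F3). Its class is tangent to $\mathcal E$ exactly when $C_v$ carries an exact section of $\Omega(-D)$ that is nonzero modulo $\epsilon$. After scaling, we may require this section to reduce to $\omega$. By parts (a) and (c) of the Lemma, such a section is a pair
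$$\omega+\epsilon\beta_U,\quad \omega+\epsilon\beta_V,\qquad \beta_U\in B(U),\ \ \beta_V\in B(V),$$
whose two members match under the gluing.

Write $\omega=dh$ locally on $W$. The gluing sends $\omega+\epsilon\beta_U$ to
$$d\big(h+\epsilon\,v(h)\big)+\epsilon\beta_U=\omega+\epsilon\big(\lambda(v)+\beta_U\big).$$
So the matching condition is $\lambda(v)=\beta_V-\beta_U$. It can be satisfied exactly when $\lambda(v)$ is zero in $H^1(B)=B(W)/(B(U)+B(V))$. ∎

By the Claim and (2), the subspace $T_s\mathcal E\subset T_sX$ has codimension $h^1(B)=r$. Thus the $r$ equations in (1) have linearly independent differentials at $s$. By the Jacobian criterion, $\mathcal E$ is smooth at $s$.

Finally, (2) gives $\dim T_s\mathcal E=h^1(L)-1$. The curve $C'$ has genus $g$ and $h^0(L)=0$. So Riemann–Roch and part (b) of the Lemma give
$$\dim_s\mathcal E=h^1(L)-1=g-2-\deg L=g-2+n+\sum_{i=1}^n\Big\lfloor\frac{m_i}{p}\Big\rfloor .$$
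This holds at every $k$-point, so $\mathcal E$ is smooth of this pure dimension. The $\mathbb G_m$-torsor $\Gamma\mathcal E$ is then smooth of dimension one greater. This proves the theorem. ∎
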